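\documentclass[11pt]{article}
\usepackage[british]{babel}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A short proof of the factorization theorem\\ for Dirac hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Extending Baranyai's theorem on complete hypergraphs, Cheng, Glock and Lane recently showed that every large vertex-regular $k$-uniform hypergraph on $n$ vertices with $k\mid n$ and minimum $(k-1)$-degree at least $(\frac12+o(1))n$ decomposes into perfect matchings. We give a short proof of their theorem from classical tools, with no iterative absorption. The main observation is that K\"onig's edge-colouring theorem provides a single absorber for all small hypergraphs with a given degree vector.
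\end{abstract}

\section{Introduction}
One of the oldest decomposition results in graph theory is K\"onig's theorem that the edges of a regular bipartite graph can be partitioned into perfect matchings. In this paper, we use it to factorize dense hypergraphs.

The edges of a \emph{$k$-graph} are $k$-element subsets of its vertex set. A \emph{perfect matching} is a set of edges that covers each vertex exactly once, and a \emph{$1$-factorization} is a partition of the edge set into perfect matchings. A non-empty $k$-graph on $n$ vertices can only have a $1$-factorization if it is vertex-regular and $k\mid n$. Baranyai~\cite{Bar} showed that the complete $k$-graph has one whenever $k\mid n$.

For graphs of large even order, the exact degree that forces a regular graph to have a $1$-factorization was found by Csaba, K\"uhn, Lo, Osthus and Treglown~\cite{CKLOT}. For $k\ge3$, the minimum $(k-1)$-degree that forces a single perfect matching is $(\frac12+o(1))n$, as shown by K\"uhn and Osthus~\cite{KO} and made exact by R\"odl, Ruci\'nski and Szemer\'edi~\cite{RRS}. Glock, K\"uhn and Osthus~\cite{GKO} conjectured that in a vertex-regular $k$-graph, this degree forces a whole $1$-factorization. Joos, K\"uhn and Sch\"ulke~\cite{JKS} obtained an approximate version, and Cheng, Glock and Lane~\cite{CGL} proved the conjecture.

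\begin{theorem}[Cheng, Glock, Lane~\cite{CGL}]\label{thm:main}
Let $k\ge3$ and $\delta>0$, and let $n$ be a sufficiently large multiple of $k$. Then every vertex-regular $k$-graph $G$ on $n$ vertices with $\delta_{k-1}(G)\ge(\frac12+\delta)n$ has a $1$-factorization.
\end{theorem}

The proof in~\cite{CGL} uses iterative absorption. Over a logarithmic number of rounds, each relying on the theorem of~\cite{JKS} and on estimates for random perfect matchings, the leftover is pushed into sets of bounded size, where a three-stage absorber takes over. Hou and Zhang~\cite{HZ} have since derived Theorem~\ref{thm:main} from a general criterion, which also covers other degree conditions, random designs and counting. They install a routing network of switches, adapted from Bowtell and Montgomery~\cite{BM}, and fit the remaining edges around it using a fractional solution and a weighted matching theorem. When $\delta_{k-1}(G)$ is close to $n$, the theorem also follows from work of Fan and Lu~\cite{FL} based on Keevash's theory of designs.

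Our purpose is to give a simpler proof of Theorem~\ref{thm:main}. It absorbs the leftover in one step and needs no vortex, cover-down lemma or fractional decomposition. Beyond textbook results on bipartite matchings and flows, it uses only the Beck--Fiala theorem, the Pippenger--Spencer theorem and the bounded differences inequality. In particular, it assumes no earlier result on Dirac hypergraphs.

\section{Preliminaries}\label{sec:prelim}
\subsection{Notation and definitions}
Throughout, $k\ge3$ is fixed and `regular' means vertex-regular. A \emph{$k$-multigraph} may have repeated edges, which we treat as distinct. We write $H+H'$ for the union of $H$ and $H'$ with multiplicities added, and $H_{\le i}$ for $H_1+\dots+H_i$. For vertex sets $S$ and $X$, we denote by $d_H(S)$ the number of edges $e\supseteq S$, and by $d_{H,X}(S)$ the number of these with $e\setminus S\subseteq X$. The least and greatest values of $d_H(S)$ over all $j$-sets $S$ are $\delta_j(H)$ and $\Delta_j(H)$. The \emph{degree vector} of $H$ is $d_H:=(d_H(v))_{v\in V(H)}$. A $(k-1)$-set $S$ and a vertex $v$ are \emph{adjacent} if $S+v:=S\cup\{v\}$ is an edge.

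Constants in a hierarchy such as $1/n\ll\gamma\ll\delta$ are chosen from right to left, each sufficiently small in terms of $k$ and the previous ones. Asymptotic notation refers to $n\to\infty$ with all constants fixed, and is uniform over the vertices and sets concerned.

It is convenient to work with a degree condition that survives the removal of any sparse subgraph.

\begin{definition}
A $k$-graph $H$ on $n$ vertices is \emph{$(\delta,\gamma)$-Dirac} if $H=G-F$ for some $k$-graphs $G$ and $F$ on $V(H)$ with $\delta_{k-1}(G)\ge(\frac12+\delta)n$ and $\Delta_1(F)\le\gamma n^{k-1}$.
\end{definition}

\subsection{Required theorems}
We begin with standard results on bipartite graphs and flows (see, e.g.,~\cite{Die}).

\begin{theorem}[Hall; K\"onig]\label{thm:bip}
Let $\Gamma$ be a bipartite graph with two parts of size $m$.
\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item If $\Gamma$ has minimum degree at least $m/2$, then it has a perfect matching.
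\item If $\Gamma$ has maximum degree at most $a$, then it decomposes into $a$ matchings. In particular, if $\Gamma$ is regular, then it has a $1$-factorization.
\end{enumerate}
\end{theorem}

\begin{fact}\label{fact:flow}
Let $U$ be a finite set, and let $x\in\mathbb Z^U$ have sum zero and $\|x\|_\infty\le|U|/2$. Then there is a digraph on $U$, with no loops or repeated arcs, in which $d^+(v)-d^-(v)=x(v)$ for all $v$.
\end{fact}
\begin{proof}
Give each ordered pair of distinct elements capacity one. By the integral max-flow min-cut theorem, it suffices that $\sum_{v\in X}x(v)\le|X||U\setminus X|$ for all $X\subseteq U$. This holds because the left-hand side is at most $\min\{|X|,|U\setminus X|\}\cdot|U|/2$.
\end{proof}

\begin{theorem}[Beck, Fiala~\cite{BF}]\label{thm:BF}
Every $k$-multigraph $H$ can be written as $H'+H''$ with $\|d_{H'}-d_{H''}\|_\infty\le2k$.
\end{theorem}

Repeated halving gives the following standard consequence.

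\begin{cor}\label{cor:BF}
For each integer $h\ge0$, every $k$-multigraph $H$ can be written as $H_1+\dots+H_{2^h}$ so that $\|d_{H_{\le j}}-j2^{-h}d_H\|_\infty\le kh$ for all $0\le j\le 2^h$.
\end{cor}
\begin{proof}
The case $h=0$ is trivial. For $h\ge1$, take $H'$ and $H''$ from Theorem~\ref{thm:BF}, divide each into $2^{h-1}$ parts by induction, and list the parts of $H'$ first. For $j\le2^{h-1}$, the degree of $v$ in $H_{\le j}$ is $j2^{1-h}(d_H(v)/2\pm k)\pm k(h-1)$, as required. For larger $j$, apply the same calculation to the last $2^h-j$ parts and subtract from $d_H(v)$.
\end{proof}

\begin{theorem}[Pippenger, Spencer~\cite{PS}]\label{thm:PS}
For every $\xi>0$ there are $\eta>0$ and $n_0$ such that every $k$-graph $H$ on at least $n_0$ vertices with $\delta_1(H)\ge(1-\eta)\Delta_1(H)$ and $\Delta_2(H)\le\eta\Delta_1(H)$ decomposes into at most $(1+\xi)\Delta_1(H)$ matchings.
\end{theorem}

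\begin{theorem}[Bounded differences inequality, see~\cite{McD}]\label{thm:conc}
Let $Z$ be a function of $N$ independent random variables, or of a uniformly random ordering of $N$ objects. Suppose that changing one variable, or transposing two objects, changes $Z$ by at most $c$. Then $\mathbb P[|Z-\mathbb EZ|\ge t]\le2e^{-t^2/(2c^2N)}$ for all $t>0$.
\end{theorem}

\begin{cor}\label{cor:sample}
Fix $p\in(0,1)$. Let $H$ be a $k$-graph on $n$ vertices, and let $X\subseteq V(H)$ be partitioned into blocks of size at most $k$. Select each block independently with probability $p$, and let $X'$ be the union of the selected blocks. With probability $1-e^{-\Omega(n^{1/3})}$, we have $|X'|=p|X|+o(n)$ and
\[ d_{H,X'}(S)=p^{j}d_{H,X}(S)+o(n^{j})\qquad\text{for all $j\in[k-1]$ and all $(k-j)$-sets $S\subseteq V(H)$.}\]
\end{cor}
\begin{proof}
All but $O(n^{j-1})$ of the $j$-subsets of $X$ meet $j$ different blocks, so $d_{H,X'}(S)$ has mean $p^jd_{H,X}(S)+O(n^{j-1})$. One block affects it by at most $kn^{j-1}$. Now use Theorem~\ref{thm:conc} with $t=n^{j-1/3}$ and a union bound. The size of $X'$ is handled as in the case $j=1$.
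\end{proof}

\section{Proof outline and main lemmas}\label{sec:outline}
We put aside a sparse regular subgraph $A$ of $G$, remove perfect matchings from $G-A$ until a much sparser leftover $L$ remains, and then factorize $A+L$. We make no attempt to control where the edges of $L$ lie. Since $L$ is regular of a degree that we may choose, its degree vector is known in advance, and this is all that we use.

Call a $k$-multigraph on $n$ vertices \emph{$\beta$-small} if it has at most $\beta n$ non-isolated vertices and all its vertex degrees are at most $\beta n$. Our first lemma says that to absorb a small multigraph, it is enough to know its degree vector.

\begin{lemma}[Absorption lemma]\label{lem:absorb}
Let $1/n\ll\gamma\ll\beta\ll\delta$ with $k\mid n$. Let $H$ be a $(\delta,\gamma)$-Dirac $k$-graph on $n$ vertices, and let $P^*$ be a $\beta$-small $k$-multigraph on $V(H)$. Then there is $B\subseteq H$ with $\Delta_1(B)\le n$ such that $B+P$ has a $1$-factorization for every $k$-multigraph $P$ on $V(H)$ with $d_P=d_{P^*}$.
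\end{lemma}

For the proof, we partition the vertices into $n/k$ sets of size $k-1$ and $n/k$ single vertices, so that part of $H$ becomes a bipartite graph. This reduction is well known; for example, Frieze and Krivelevich~\cite{FK} used it to pack perfect matchings. Almost all of $B$ lies in the bipartite graph. A few perfect matchings use up $P$ and the exceptional edges of $B$, and what is left is a regular bipartite graph, to which K\"onig's theorem applies.

The leftover $L$ is far from small. The second lemma cuts it, together with some reserved edges, into small pieces whose degree vectors do not depend on $L$.

\begin{lemma}[Splitting lemma]\label{lem:split}
Let $1/n\ll\eps\ll\gamma\ll\beta\ll\delta$ with $k\mid n$, and let $D:=\lfloor\eps n^{k-1}\rfloor$. Let $G$ be a $k$-graph on $n$ vertices with $\delta_{k-1}(G)\ge(\frac12+\delta)n$. Then there are $K\subseteq G$ with $\Delta_1(K)\le\gamma n^{k-1}$, an integer $s\le\gamma n^{k-2}$ and $\beta$-small $k$-multigraphs $P_1^*,\dots,P_s^*$ on $V(G)$ with the following property. For every $D$-regular $k$-multigraph $L$ on $V(G)$, we can write $K+L=P_1+\dots+P_s$ with $d_{P_i}=d_{P_i^*}$ for all $i\in[s]$.
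\end{lemma}

Corollary~\ref{cor:BF} gives pieces with roughly the right degrees, and we remove the errors by sharing reserved edges between nearby pieces. The plan of splitting a leftover into small pieces with private absorbers comes from the refined absorption of Delcourt and Postle~\cite{DP}. Their pieces have bounded size and belong to a fixed list, whereas ours have quadratically many edges and only their degrees are fixed.

Finally, we need an approximate factorization.

\begin{lemma}[Packing lemma]\label{lem:pack}
Let $1/n\ll\eps\ll\gamma\ll\delta$ with $k\mid n$. Every $r$-regular $(\delta,\gamma)$-Dirac $k$-graph on $n$ vertices has at least $r-\eps n^{k-1}$ edge-disjoint perfect matchings.
\end{lemma}

This is a variant of the result of Joos, K\"uhn and Sch\"ulke~\cite{JKS}. We derive it directly from Theorem~\ref{thm:PS} by the familiar method of completing almost perfect matchings from a reserve (see, e.g.,~\cite{FV}). As in the cover-down lemma of~\cite{CGL}, the reserve comes from a random vertex partition.

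\subsection{Layout and organization}
Section~\ref{sec:frames} constructs the auxiliary bipartite graphs. Lemmas~\ref{lem:absorb}, \ref{lem:split} and~\ref{lem:pack} are proved in Sections~\ref{sec:absorb}, \ref{sec:split} and~\ref{sec:pack}, which can be read in any order. Theorem~\ref{thm:main} is deduced in Section~\ref{sec:main}, and Section~\ref{sec:conclusion} contains some remarks.

\section{Bipartite frames}\label{sec:frames}
Let $H$ be a $k$-graph on $km$ vertices. Partition $V(H)$ into $m$ sets of size $k-1$, called \emph{tails}, and $m$ single vertices, called \emph{heads}. The associated \emph{frame} is the bipartite graph $\Gamma$ that joins each tail to the heads adjacent to it in $H$. We identify the edge $Sv$ of $\Gamma$ with the edge $S+v$ of $H$, so a perfect matching of $\Gamma$ is a perfect matching of $H$.

\begin{lemma}\label{lem:frame}
Let $1/n\ll\gamma\ll\beta\ll\delta$ with $n=km$. Let $H$ be a $(\delta,\gamma)$-Dirac $k$-graph on an $n$-set $V$, and let $W\subseteq V$ with $|W|\le\beta n$. Then $H$ has a frame in which all vertices of $W$ are heads, every tail is adjacent to at least $(\frac12+\frac\delta2)m$ heads, and every vertex of $V$ is adjacent to at least $(\frac12+\frac\delta2)m$ tails. In particular, $H$ has a perfect matching.
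\end{lemma}
\begin{proof}
Write $H=G-F$ as in the definition, and call a $(k-1)$-set $S$ \emph{bad} if $d_F(S)>\delta n/10$ and \emph{good} otherwise. As $\sum_Sd_F(S)=k|E(F)|\le\gamma n^k$, at most $10\gamma n^{k-1}/\delta$ sets are bad. Order $V\setminus W$ uniformly at random and cut it into consecutive $(k-1)$-sets $S_1,\dots,S_{m'}$, where $m':=\lfloor(n-|W|)/(k-1)\rfloor\ge m+\sqrt\gamma n$. By Markov's inequality, with probability at least $1/2$, at most $\sqrt\gamma n$ of these are bad.

Let $Y:=V\setminus(S_1\cup\dots\cup S_m)$. For each good set, count the vertices of $Y$ adjacent to it, and for each vertex, count the sets among $S_1,\dots,S_m$ adjacent to it. All these counts have mean at least $(\frac12+\frac{4\delta}5)m$. Indeed, a good set has degree at least $(\frac12+\frac{9\delta}{10})n$ in $H$, and each vertex lies in $Y$ with probability at least $1/k-\beta$. Also, each vertex $v$ is adjacent in $G$ to at least $(\frac12+\delta)\binom n{k-1}$ sets $S$, of which at most $(\beta+\gamma)n^{k-1}$ meet $W$ or satisfy $S+v\in E(F)$. A transposition changes each count by at most $2$. So by Theorem~\ref{thm:conc}, there is an ordering in which all counts are at least $(\frac12+\frac{3\delta}4)m$ and at most $\sqrt\gamma n$ of the $S_i$ are bad.

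Take the first $m$ good sets $S_i$ as the tails, and all other vertices as the heads. This replaces at most $\sqrt\gamma n$ of $S_1,\dots,S_m$, and so lowers each count by at most $k\sqrt\gamma n\le\delta m/4$. The last assertion follows from Theorem~\ref{thm:bip}(i).
\end{proof}

\section{Absorption lemma}\label{sec:absorb}
An edge of $P$ will cover $k$ heads and no tails. To restore the balance, we pair it with a fixed matching that covers $k$ tails and no heads. Like the compatible matchings of~\cite{CGL}, all the matchings below cover each tail either completely or not at all.

\begin{proof}[Proof of Lemma~\ref{lem:absorb}]
Choose $\alpha$ with $\beta\ll\alpha\ll\delta$, and set $m:=n/k$, $a:=\lfloor\alpha n\rfloor$, $b:=\lceil\beta n\rceil$ and $t:=2kb$. Let $W$ be the set of non-isolated vertices of $P^*$, and let $\Gamma$ be the frame given by Lemma~\ref{lem:frame}. Choose $a$ tails uniformly at random, and $a$ heads uniformly at random subject to including $W$. Let $\Gamma_0$ be the subgraph of $\Gamma$ that they induce. Each tail is chosen with probability $a/m$, and each head with probability at least $(a-b)/m$. By Theorem~\ref{thm:conc}, we may therefore assume that every tail is adjacent to at least $(\frac12+\frac\delta4)a$ heads of $\Gamma_0$, and every vertex of $H$ to at least $(\frac12+\frac\delta4)a$ tails of $\Gamma_0$. In particular, the minimum degrees satisfy
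\begin{equation}\label{eq:slack}
\delta(\Gamma)\ge m/2+4a\qquad\text{and}\qquad\delta(\Gamma_0)\ge a/2+b+t.
\end{equation}
Call a matching \emph{balanced} if its vertex set is the union of equally many heads and tails of $\Gamma_0$.

\begin{claim}\label{clm:fill}
There is $N\subseteq H$, with no edge containing a head, such that whenever $d_P=d_{P^*}$, the multigraph $N+P$ decomposes into $t$ (possibly empty) balanced matchings, each covering at most $b$ heads.
\end{claim}
\begin{proof}[Proof of Claim]
A \emph{filler} is a matching $\{S_v+v:v\in S\}$ in $H$, where $S$ and the sets $S_v$ are $k$ distinct tails of $\Gamma_0$. It covers exactly these $k$ tails. We greedily choose $|E(P^*)|\le b^2/k$ edge-disjoint fillers such that no tail is covered more than $b$ times. At any stage, at most $b$ tails have been covered $b$ times, and we avoid these. Take any other tail $S$ of $\Gamma_0$. Each $v\in S$ lies in fewer than $b$ edges of earlier fillers, so there are at least $a/2-2b-k>0$ choices for $S_v$. Let $N$ be the union of the fillers.

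Given $P$, pair its edges with the fillers arbitrarily. Each pair is a matching that covers $k$ heads in $W$ and $k$ tails of $\Gamma_0$. Every head and every tail is covered by at most $b$ pairs, so each pair meets fewer than $2kb=t$ others. A greedy colouring thus divides the pairs into $t$ classes of vertex-disjoint pairs. Each class forms a balanced matching, which covers at most $|W|\le b$ heads.
\end{proof}

We now construct $B$. By~\eqref{eq:slack} and Theorem~\ref{thm:bip}(i), we can remove $t$ perfect matchings from $\Gamma_0$ one after another. By Theorem~\ref{thm:bip}(ii), the rest of $\Gamma_0$ decomposes into $a-t$ matchings. Together with Claim~\ref{clm:fill}, this decomposes $\Gamma_0+N+P^*$ into $a+t\le2a$ balanced matchings.

Extend each of these in turn to a perfect matching on $V(H)$, using edges of $E(\Gamma)\setminus E(\Gamma_0)$ and using no edge twice. This is possible by~\eqref{eq:slack} and Theorem~\ref{thm:bip}(i): an uncovered head or tail loses at most $a$ neighbours because they are already covered, at most $a$ to $\Gamma_0$, and at most $2a$ to earlier extensions. Let $B\subseteq H$ consist of $\Gamma_0$, $N$ and all the added edges. Then $B+P^*$ is $(a+t)$-regular, so $\Delta_1(B)\le n$. Moreover, the edges added to the $t$ perfect matchings of $\Gamma_0$ form edge-disjoint perfect matchings $O_1,\dots,O_t$ of $\Gamma-V(\Gamma_0)$.

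Now suppose that $d_P=d_{P^*}$, so that $B+P$ is also $(a+t)$-regular. Decompose $N+P$ into $M_1,\dots,M_t$ as in Claim~\ref{clm:fill}. For $i=1,\dots,t$, match up the heads and tails of $\Gamma_0$ not covered by $M_i$ using a matching $M_i'\subseteq\Gamma_0$ that is edge-disjoint from $M_1',\dots,M_{i-1}'$. Here each head or tail loses at most $b+t$ neighbours, so~\eqref{eq:slack} and Theorem~\ref{thm:bip}(i) apply again. The $t$ matchings $M_i+M_i'+O_i$ are perfect and edge-disjoint, and they use all of $N+P$. What remains of $B+P$ is an $a$-regular subgraph of the bipartite graph $\Gamma$, which has a $1$-factorization by Theorem~\ref{thm:bip}(ii).
\end{proof}

\section{Splitting lemma}\label{sec:split}
The piece $P_i$ will lie inside a small set $W_i$, and all the $W_i$ will contain a common set $U$. We control the partial sums $P_{\le i}$, because moving an edge between $P_i$ and $P_{i+1}$ affects only one of them. We first correct their degrees outside $U$, then their numbers of edges, and finally their degrees in $U$. The last step uses \emph{switches}, that is, pairs of edges $S+v$ and $S+w$. Such pairs are a standard device in absorption arguments, and they are the simplest case of the transporters in~\cite{HZ}.

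\begin{proof}[Proof of Lemma~\ref{lem:split}]
Let $V:=V(G)$, and choose constants with $\gamma\ll\mu\ll\alpha\ll\beta\ll1/C\ll c\ll\delta$ and $C\in\mathbb N$. By Corollary~\ref{cor:sample}, there is a set $U\subseteq V$ of size $u=(\alpha+o(1))n$ such that $d_{G,U}(S)\ge(\frac12+\frac\delta2)u$ for all $(k-1)$-sets $S\subseteq V$. Partition $V$ into $\lceil2/\alpha\rceil$ parts of size at most $u$, and let $W_1,\dots,W_q$ be the unions of $U$ with $k$ of these parts, where $q:=\binom{\lceil2/\alpha\rceil}k$. Then $|W_i|\le(k+1)u\le\beta n$, and every $k$-set lies in some $W_i$. Continue the sequence periodically by $W_{i+q}:=W_i$.

Choose $h\in\mathbb N$ such that $s:=q2^h$ satisfies $\gamma n^{k-2}/2<s\le\gamma n^{k-2}$. Set $z_1:=\lceil\mu n\rceil$, $z_2:=(1+2Cq)z_1$ and $z_3:=u$. As $D2^{-h}\le2q\eps n/\gamma$ and $h=O(\log n)$, the hierarchy gives
\begin{equation}\label{eq:z}
D2^{-h}+2kh\le z_1\qquad\text{and}\qquad(1+2C)z_2\le u/2.
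\end{equation}

\begin{claim}\label{clm:reserve}
There are pairwise edge-disjoint subgraphs $K_i^j\subseteq G$, for $i\in[s-1]$ and $j\in[3]$, such that $\Delta_1(K_i^j)\le2Cz_j$ and
\begin{itemize}[nosep]
\item $K_i^1$ consists of $2z_1$ edges $S+v$ with $S\subseteq U$ for each $v\in W_i\setminus U$;
\item $K_i^2$ consists of $2z_2u$ edges inside $U$;
\item $K_i^3$ consists of edge-disjoint switches $\{S+v,S+w\}$ inside $U$, one for each ordered pair $(v,w)$ of distinct vertices of $U$.
\end{itemize}
Their union $K$ satisfies $\Delta_1(K)\le\gamma n^{k-1}$.
\end{claim}
\begin{proof}[Proof of Claim]
A \emph{request} is a set $Q$ of one or two vertices. We serve it by choosing a $(k-1)$-set $S\subseteq U$ adjacent to every $v\in Q$ and taking the edges $S+v$ for $v\in Q$. For each $(k-2)$-set $T\subseteq U\setminus Q$, at least $\delta u$ vertices of $U$ are adjacent to all of the sets $T+v$ with $v\in Q$. Hence there are at least $\binom{u-2}{k-2}\delta u/(k-1)\ge3cu^{k-1}$ candidates for $S$.

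For $K_i^1$, request each vertex of $W_i\setminus U$ exactly $2z_1$ times. For $K_i^2$, request each vertex of $U$ exactly $2z_2$ times. For $K_i^3$, request each pair in $U$ twice. With $z:=2z_j$, each vertex lies in at most $z$ of the requests for $K_i^j$, so there are at most $(k+1)uz$ such requests.

We serve all requests greedily. While building $K_i^j$, we require $S$ to avoid the vertices that already lie in at least $k^2z/c$ of the sets chosen for $K_i^j$. There are at most $cu$ such vertices, so this excludes at most $cu^{k-1}$ candidates, and it ensures that $\Delta_1(K_i^j)\le k^2z/c+1+z\le Cz$. Consequently, the edges chosen so far always form a $k$-graph of maximum degree at most $6Cus\le\gamma n^{k-1}$. Avoiding them excludes at most $2\gamma n^{k-1}\le cu^{k-1}$ further candidates, so one always remains.
\end{proof}

Let $L$ be a $D$-regular $k$-multigraph on $V$, and divide it into $2^h$ parts by Corollary~\ref{cor:BF}. Distribute the edges of the $j$th part among the pieces $P_i$ with $(j-1)q<i\le jq$, so that every edge of $P_i$ lies inside $W_i$. For $(j-1)q\le i\le jq$ and $v\in V$, we then have
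\begin{equation}\label{eq:prefix}
(j-1)D2^{-h}-kh\le d_{P_{\le i}}(v)\le jD2^{-h}+kh.
\end{equation}
This interval does not depend on $L$ and has length at most $z_1$ by~\eqref{eq:z}. In particular, $\Delta_1(P_i)\le z_1$.

Fix one $D$-regular $k$-multigraph $L^*$ on $V$, say $D$ copies of a partition of $V$ into $k$-sets, and divide it into pieces $P_1^*,\dots,P_s^*$ in the same way. In three rounds, we add the edges of $K$ to both families of pieces. At the start and end of each round, the \emph{errors} are the vectors
\[ x_i:=d_{P_{\le i}}-d_{P^*_{\le i}}\qquad(i\in[s]).\]
Initially $\|x_i\|_\infty\le z_1$ by~\eqref{eq:prefix}, and we always have $x_s=0$. The rules below describe the additions to the $P_i$ in terms of the errors at the start of the round. For the $P_i^*$, we follow the same rules with every error replaced by zero, so that the $P_i^*$ do not depend on $L$.

\medskip\noindent\emph{Round 1: degrees outside $U$.}
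For $i\in[s-1]$ and $v\in W_i\setminus U$, let $i'\in[s]$ be the next index after $i$ with $v\in W_{i'}$. Of the $2z_1$ edges of $K_i^1$ at $v$, add $z_1-x_i(v)$ to $P_i$ and the others to $P_{i'}$. If there is no such $i'$, add them all to $P_i$.

Before the round we had $x_i(v)=x_{i+1}(v)=\dots=x_{i'-1}(v)$, so these entries all become zero. The errors at $v$ also vanish before the first index $i$ with $v\in W_i$, and from the last such index on, since these partial sums contain none or all of the edges at $v$. So every $x_i$ is now supported on $U$. As $i'\le i+q$, a partial sum $P_{\le l}$ contains all of $K_i^1$ if $i\le l-q$ and none of it if $i>l$, and the same is true of $P^*_{\le l}$. Hence now $\|x_l\|_\infty\le z_1+2Cqz_1=z_2$ for all $l$.

\medskip\noindent\emph{Round 2: numbers of edges.}
For $i\in[s-1]$, the integer $\sigma_i:=|E(P_{\le i})|-|E(P^*_{\le i})|=\frac1k\sum_{v\in U}x_i(v)$ satisfies $|\sigma_i|\le z_2u$. Add $z_2u-\sigma_i$ edges of $K_i^2$ to $P_i$ and the others to $P_{i+1}$. This changes no error other than $x_i$. Afterwards, $x_i$ is supported on $U$, has sum zero, and satisfies $\|x_i\|_\infty\le(1+2C)z_2\le u/2$.

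\medskip\noindent\emph{Round 3: degrees in $U$.}
For $i\in[s-1]$, let $J_i$ be the digraph given by Fact~\ref{fact:flow} for $x_i$, taken to be empty if $x_i=0$. Consider the switch $\{S+v,S+w\}$ of $K_i^3$ belonging to $(v,w)$. If $(v,w)$ is not an arc of $J_i$, add $S+v$ to $P_i$ and $S+w$ to $P_{i+1}$. If it is an arc, do the opposite. Each arc $(v,w)$ lowers $x_i(v)$ by one and raises $x_i(w)$ by one, and changes no other entry of any error. So all errors become zero.

\medskip
We now have $K+L=P_1+\dots+P_s$ and $d_{P_i}=d_{P_i^*}$ for all $i$. Finally, $P_i^*$ lies inside $W_i$, and it has received edges from at most $q+1$ of the graphs $K_l^1$, two of the $K_l^2$ and two of the $K_l^3$. Thus
\[ \Delta_1(P_i^*)\le z_1+2C\big((q+1)z_1+2z_2+2u\big)\le5Cu\le\beta n,\]
and $P_i^*$ is $\beta$-small.
\end{proof}

\section{Packing lemma}\label{sec:pack}
The vertices missed by an almost perfect matching need not span any edges. We therefore delete a few random edges from each matching, after which the uncovered vertices can be matched by Lemma~\ref{lem:frame}.

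\begin{proof}[Proof of Lemma~\ref{lem:pack}]
Let $H=G-F$ be the given $k$-graph, with $G$ and $F$ as in the definition, and note that $r=\Theta(n^{k-1})$. Choose $p$ and $\ell\in\mathbb N$ with $1/n\ll p\ll1/\ell\ll\eps$. Assign the vertices independently and uniformly to classes $V_1,\dots,V_\ell$, with indices taken modulo $\ell$, and let $R:=\bigcup_jH[V_j\cup V_{j+1}]$. Given the class of a vertex $v$, each edge at $v$ lies in $R$ with a probability $\rho\le3/\ell$ that depends only on $k$ and $\ell$, and any other vertex affects $d_R(v)$ by at most $n^{k-2}$. By Theorem~\ref{thm:conc} and Corollary~\ref{cor:sample}, we can fix the classes so that for all $j$, all vertices $v$ and all $(k-1)$-sets $S$, we have $d_R(v)=\rho r+o(n^{k-1})$ and
\[ |V_j|=(1+o(1))\tfrac n\ell,\qquad d_{G,V_j}(S)\ge\left(\tfrac12+\delta-o(1)\right)\tfrac n\ell,\qquad d_{F,V_j}(v)\le(\gamma+o(1))\left(\tfrac n\ell\right)^{k-1}.\]

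All vertex degrees of $H-R$ are $(1-\rho)r+o(n^{k-1})$, and $\Delta_2(H-R)\le n^{k-2}$. By Theorem~\ref{thm:PS}, it decomposes into $(1-\rho)r+o(n^{k-1})$ matchings. Each vertex is missed by $o(n^{k-1})$ of them, so all but $o(n^{k-1})$ of them miss only $o(n)$ vertices. Call these $M_1,\dots,M_t$, where $r-\eps n^{k-1}\le t\le n^{k-1}$.

For $i=1,\dots,t$ in turn, delete each edge of $M_i$ independently with probability $p$, and let $X_i$ be the set of vertices that are then uncovered. We try to complete the remaining matching with a perfect matching of $R[X_i]$ whose edges have not been used before. It suffices to show that with positive probability every step succeeds.

The sets $X_i$ are independent, and each vertex lies in at most $pt+o(n^{k-1})$ of them in expectation. By Theorem~\ref{thm:conc}, with probability $1-o(1)$ no vertex lies in more than $2pn^{k-1}$ of them. Condition on any outcome of the first $i-1$ steps in which these steps succeed and this bound has not been exceeded. Let $F_i$ consist of $F$ and the edges of $R$ used so far. Since $p\ll1/\ell\ll\gamma$, we have $d_{F_i,V_j}(v)\le2\gamma(n/\ell)^{k-1}$ for all $v$ and $j$.

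For each $j$, apply Corollary~\ref{cor:sample} to $G$ and to $F_i$, with the non-empty sets $e\cap V_j$ for $e\in M_i$ as blocks. These blocks cover all but $o(n)$ vertices of $V_j$. Put $y:=pn/\ell$. With probability $1-e^{-\Omega(n^{1/3})}$, the sets $Y_j:=X_i\cap V_j$ satisfy
\[ |Y_j|=(1+o(1))y,\qquad d_{G,Y_j}(S)\ge\left(\tfrac12+\delta-o(1)\right)y,\qquad d_{F_i,Y_j}(v)\le(2\gamma+o(1))y^{k-1}\]
for all $j$, $S$ and $v$. For $j=1,\dots,\ell-1$, move fewer than $k$ vertices of $X_i\cap V_j$ from $Y_j$ to $Y_{j+1}$ so that $k$ divides $|Y_j|$. As $k$ divides $|X_i|$, it then divides $|Y_\ell|$ too. The estimates above still hold, so each $(G-F_i)[Y_j]$ is $(\delta/2,3\gamma)$-Dirac and has a perfect matching by Lemma~\ref{lem:frame}. These matchings lie in $R$, because $Y_j\subseteq V_{j-1}\cup V_j$. So step $i$ succeeds.

The probability that some step fails is therefore at most $o(1)+te^{-\Omega(n^{1/3})}=o(1)$.
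\end{proof}

\section{Proof of main theorem}\label{sec:main}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose constants with $1/n\ll\eps\ll\gamma\ll\beta\ll\delta$, and let $D$, $K$ and $P_1^*,\dots,P_s^*$ be as in Lemma~\ref{lem:split}. For $i=1,\dots,s$, apply Lemma~\ref{lem:absorb} to $P_i^*$ and $G-K-B_1-\dots-B_{i-1}$ to obtain $B_i$. This is possible because $\Delta_1(K)+sn\le2\gamma n^{k-1}$, so the host is always $(\delta,2\gamma)$-Dirac. Let $A:=K+B_1+\dots+B_s\subseteq G$.

For every $D$-regular $k$-multigraph $L$ on $V(G)$, the pieces given by Lemma~\ref{lem:split} satisfy
\[ A+L=(B_1+P_1)+\dots+(B_s+P_s),\]
and each summand has a $1$-factorization. Hence so does $A+L$. Since at least one such $L$ exists, $A$ is regular.

Thus $G-A$ is $(\delta,2\gamma)$-Dirac and $r$-regular for some $r\ge D$. By Lemma~\ref{lem:pack}, we can remove exactly $r-D$ edge-disjoint perfect matchings from it. The leftover $L$ is $D$-regular, and a $1$-factorization of $A+L$ completes these matchings to a $1$-factorization of $G$.
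\end{proof}

\section{Concluding remarks}\label{sec:conclusion}
The proof needs $k\ge3$ because each absorber $B_i$ has linear degree and there must be room for at least $q$ of them. The degree bound $(\frac12+\delta)n$ has two roles: it gives Hall's condition in the frames, and it supplies a switch for every pair of vertices. Both uses rely on the surplus $\delta n$, so the argument does not address the question of Cheng, Glock and Lane~\cite{CGL} about the exact threshold.

\section*{Statement of AI use}
The proof and the text of this paper were produced by Claude, an AI model. Ideas taken from earlier work are credited where they appear.

\end{document}
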